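\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ri{{\rm i}}
\def\e{{\bf e}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\newcommand{\sect}[1]{\vspace{0.5cm}\noindent{\bf #1}\par\nobreak\vspace{0.3cm}\noindent}
\newcommand{\subsect}[1]{\vspace{0.4cm}\noindent{\it #1}\par\nobreak\vspace{0.3cm}\noindent}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf Integrability of $\mathcal{N}=1$ supersymmetric}\\
\vskip 0.4cm
{\LARGE\bf Ruijsenaars--Schneider $n$--body systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}\noindent
The $\mathcal{N}=1$ supersymmetric Ruijsenaars--Schneider models with the potentials $2/x$, $2/\sinh x$, $2\coth x$, $2/\sin x$, $2\cot x$ are proven to be integrable for any number of particles $n$. In each case, $n$ commuting even integrals and $n$ algebraically resolvable odd integrals are given in closed form, to all orders in the fermions. The rational and hyperbolic models are solved explicitly and shown to be maximally superintegrable. For $2/\sinh x$, a Lax pair and a canonical transformation to $n$ free superparticles are constructed. The list is shown to be complete: for every other rational, hyperbolic, trigonometric or elliptic Ruijsenaars--Schneider potential and every $n\geq 3$, the same supersymmetrization admits no resolvable set of odd integrals with algebraic coefficients.
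\end{abstract}
\end{titlepage}

\sect{1. Introduction}
A supersymmetric extension of an integrable many--body system typically has many fermions and only a few supercharges. Supersymmetry alone therefore does not supply enough constants of the motion to integrate the fermionic equations. The point was raised by Galajinsky in \cite{G0,G1}, who also stressed that counting Grassmann--odd integrals is not sufficient. They have to be {\it algebraically resolvable} with respect to the fermions, which requires their linear terms to be linearly independent.

The Ruijsenaars--Schneider models \cite{RS} are a natural testing ground. Several $\mathcal{N}=2$ extensions are available \cite{BDM,G2,KL,KKL}, and the quantum model of \cite{BDM} has a family of commuting Hamiltonians, but resolvability was not addressed in those works. An $\mathcal{N}=1$ extension was introduced in \cite{G1} and proven integrable for three particles and the potential $W(x)=2/\sinh x$. The sequel \cite{G3} added $W(x)=2/x$ and $W(x)=2/\sin x$, again for three particles. To our knowledge, these are the strongest results to date. The method behind them yields only two of the four required odd integrals in the four--body problem \cite{G1}. For $W(x)=2\coth x$ and $W(x)=2\cot x$ it fails even in the three--body problem \cite{G3}.

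The goal of this work is to settle the question for any number of particles and for the whole Ruijsenaars--Schneider family of potentials. We prove the following.
\begin{itemize}
\item[(i)] For each of the five potentials above and every $n$, the $\mathcal{N}=1$ model has $n$ independent even integrals in involution and $n$ algebraically resolvable odd integrals.
\item[(ii)] The rational and the two hyperbolic models have $2n-1$ independent even integrals and can be solved explicitly. The model with $W(x)=2/\sinh x$ is taken to $n$ free superparticles by an explicit canonical transformation.
\item[(iii)] If $n\geq 3$ and the potential is not a rescaling of one of these five, there is no resolvable set of odd integrals with algebraic coefficients.
\end{itemize}
The class of functions meant in (iii) is specified in Sect. 5. It contains the integrals in (i) and those in \cite{G1,G3}.

Several of our tools have well--known precursors. Fermionic charges built from the sum of all entries of a matrix occur in the supersymmetric Calogero models \cite{SS,DLM}; see also \cite{KLS} for Lax pairs of such models. Proving involutivity by scattering goes back to Moser \cite{M}. The bosonic solution by diagonalization and the bosonic action--angle map are due to \cite{RS,R}, and the linearization of the bosonic goldfish equations by symmetric polynomials to Calogero \cite{C} (see also \cite{ABHL}). The proof of (iii) is a branching argument in the spirit of Ziglin \cite{Z}.

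Sect. 2 defines the models and expresses their dynamics through a single odd vector field. Sect. 3 treats $W(x)=2/\sinh x$, and Sect. 4 the other four integrable cases. Statement (iii) is proven in Sect. 5. Isospin extensions are discussed in Sect. 6 and open problems in Sect. 7. The components of the Lax matrix are computed in the Appendix.

All sums are written explicitly. The bosonic part of a function means its value at vanishing fermions. Even functions are called independent if their bosonic parts are.

\sect{2. The Ruijsenaars--Schneider models and their $\mathcal{N}=1$ extensions}
The bosonic equations of motion are \cite{RS}
\be\label{RS}
\ddot x_i=\sum_{j\ne i}\dot x_i\dot x_jW(x_{ij}),\qquad W=-\frac{g'}{g},\qquad g(x)=\wp(x)-\mu,
\ee
where $x_{ij}=x_i-x_j$, $i,j=1,\dots,n$, and $\mu$ is a coupling constant. The symbol $\wp$ stands for the Weierstrass function or for one of its degenerations, $1/x^2$ and $c^2/\sinh^2cx$, with $c$ real or imaginary. The system is integrable for every $\mu$. The choices $g=1/x^2$, $g=c^2\coth^2cx$ and $g=c^2/\sinh^2cx$ give, after rescaling $x$,
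\be\label{five}
W(x)=\frac2x,\quad \frac{2}{\sinh x},\quad \frac{2}{\sin x},\quad 2\coth x,\quad 2\cot x .
\ee
We work in a region where $x_1>\dots>x_n$ and all $g(x_{ij})$ are finite and nonzero.

Let $\{x_i,p_j\}=\delta_{ij}$ and set
\be
\lambda_i=e^{p_i/2}\prod_{j\ne i}|g(x_{ij})|^{1/4},\qquad u_i=\lambda_i^2,\qquad w_{ij}=\tfrac12W(x_{ij}),\qquad w_{ii}=0 .
\ee
A constant factor in $g$ can be absorbed into $p_i$. Following \cite{G1,G3}, we add real fermions $\theta_i$, so that the nonzero brackets are
\be\label{PB}
\{x_i,\lambda_j\}=\tfrac12\delta_{ij}\lambda_j,\qquad
\{\lambda_i,\lambda_j\}=\tfrac12w_{ij}\lambda_i\lambda_j,\qquad
\{\theta_i,\theta_j\}=-\ri\delta_{ij}.
\ee
The supercharge and the Hamiltonian are
\be\label{QH}
Q=\sum_i\lambda_i\theta_i,\qquad
\cH=\ri\{Q,Q\}=\sum_i\lambda_i^2+\frac{\ri}{2}\sum_{i,j}w_{ij}\lambda_i\lambda_j\theta_i\theta_j ,
\ee
and $\dot F=\{F,\cH\}$.

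It is easier to work with the flow of $Q$ than with that of $\cH$. Define the odd derivation $D=(\ri-1)\{Q,\cdot\}$. By the Jacobi identity, $D^2F=\dot F$ and $D\cH=0$. In terms of
\be
\psi_i=\frac{1-\ri}{2}\,\lambda_i\theta_i,\qquad s_i=\sum_jw_{ij}\psi_j ,
\ee
the brackets (\ref{PB}) give $D\theta_i=(1+\ri)\lambda_i$ and $D\lambda_i=s_i\lambda_i$, as well as
\be\label{D}
Dx_i=\psi_i,\qquad D\psi_i=\dot x_i=u_i+s_i\psi_i,\qquad Du_i=2s_iu_i .
\ee
In particular $\sum_i\dot x_i=\cH$. Applying $D$ once more, one finds $\dot\psi_i=2s_iu_i+(Ds_i)\psi_i-s_i\dot x_i$. Here $s_iu_i=s_i\dot x_i$ because $s_i^2=0$. The terms of $Ds_i$ containing $W'$ are proportional to $\psi_i$ and drop out. Hence, with no cubic corrections,
\be\label{psi}
\dot\psi_i=\sum_jw_{ij}\left(\dot x_i\psi_j+\dot x_j\psi_i\right).
\ee

The time derivative never lowers the degree in $\theta$. Its degree--preserving part will be called the {\it truncated flow}:
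\be\label{tr}
\dot x_i=u_i,\qquad \dot u_i=2u_i\sum_jw_{ij}u_j,\qquad \dot\theta_i=\sum_jw_{ij}\lambda_i\lambda_j\theta_j .
\ee
The term of lowest degree in any integral of motion is conserved by (\ref{tr}). Since $w_{ij}=-w_{ji}$, the truncated flow acts on $\theta$ by orthogonal rotations.

Finally, consider $n$ odd integrals $Q_m=\sum_ja_{mj}\theta_j+O(\theta^3)$. They are algebraically resolvable wherever $\det a\ne0$. Indeed, each iteration of $\theta_j=\sum_m(a^{-1})_{jm}\left(Q_m-O(\theta^3)\right)$ raises the degree of the remainder by two, so the process terminates. The criterion is the same in the Lagrangian variables, because $\lambda_i=\sqrt{\dot x_i}+O(\theta^2)$.

\sect{3. Integrability of the $n$--body model with $W(x)=2/\sinh x$}
In this section $g=\coth^2(x/2)$, and we use the notation
\be
z_i=e^{x_i},\qquad h_{ij}=\frac{z_i}{z_i+z_j},\qquad c_{ij}=\frac{z_i}{z_i-z_j},\qquad
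w_{ij}=\frac{2z_iz_j}{z_i^2-z_j^2}=c_{ij}-h_{ij},
\ee
with $i\ne j$ in the last two formulae. We put $Z={\rm diag}(z_1,\dots,z_n)$, regard $\psi$, $\lambda$ and $\dot x$ as columns, and write $\e$ for the row $(1,\dots,1)$.

\subsect{3.1 The Lax pair}
Introduce the odd matrices\footnote{Their form is suggested by applying the pole ansatz of \cite{KZ} to the linear problem of the supersymmetric sine--Gordon equation \cite{LM}. The derivation below does not rely on this.}
\be
\Gamma_{ij}=\delta_{ij}s_i+\psi_iw_{ij},\qquad \Theta_{ij}=\psi_ih_{ij},\qquad B=\Gamma+\Theta,\qquad R=\psi\,\e ,
\ee
together with $\tilde\Theta=\Theta-R$ and $\tilde B=B-R$. The Lax pair is
\be\label{LM}
L=2(D\Theta-\Theta B),\qquad M=D\Gamma-\Gamma B .
\ee
As shown in the Appendix,
\be\label{L}
L_{ij}=\lambda_i^2\Big(1+\tanh\frac{x_{ij}}2\Big)
+\frac{\ri}{4}\sum_{l\ne i}\Big(1+\coth\frac{x_{il}}2\Big)\Big(1+\tanh\frac{x_{lj}}2\Big)\lambda_i\lambda_l\theta_i\theta_l .
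\ee
In particular $L_{ii}=\dot x_i$ and ${\rm Tr}\,L=\cH$. We now derive, in this order, the relations
\be\label{main}
\e M=0,\qquad \dot\psi=M\psi,\qquad \dot Z=[M,Z]+LZ,\qquad DL=[B,L],\qquad \dot L=[M,L].
\ee

The antisymmetry of $w_{ij}$, the anticommutativity of the $\psi_i$, and Eq. (\ref{psi}) give, respectively,
\be
\e\,\Gamma=0,\qquad \Gamma\psi=0,\qquad \Gamma\dot x=\dot\psi .
\ee
The first of these implies $\e M=0$. Acting with $D$ on the second gives $(D\Gamma)\psi=\Gamma\dot x=\dot\psi$. Furthermore,
\be
(\Gamma\Theta\psi)_i=\sum_{j,l}w_{ij}(h_{jl}-h_{il})\psi_i\psi_j\psi_l
=-\sum_{j,l}\frac{2z_iz_jz_l\,\psi_i\psi_j\psi_l}{(z_i+z_j)(z_i+z_l)(z_j+z_l)}=0,
\ee
because the coefficient is symmetric in $j$ and $l$. Thus $\Gamma B\psi=0$ and $M\psi=\dot\psi$.

Next, $B_{ij}=\psi_ic_{ij}$ for $i\neq j$, and $\tilde\Theta_{ij}=-\psi_ih_{ji}$. Entry by entry, one obtains
\be\label{three}
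DZ=BZ-Z\tilde B,\qquad \Theta Z+Z\tilde\Theta=0,\qquad (DZ)\tilde\Theta=0,
\ee
the last equality being a consequence of $\psi_i^2=0$. Put $\tilde L=2(D\tilde\Theta-\tilde\Theta\tilde B)$. Acting with $D$ on the second relation in (\ref{three}) and using all three, we get
\be\label{LZ}
0=(D\Theta)Z-\Theta(BZ-Z\tilde B)+ZD\tilde\Theta=\tfrac12(LZ+Z\tilde L).
\ee
Since $\Gamma R=0$, one also has $M=D\Gamma-\Gamma\tilde B$, so that
\be\label{curv}
DB-B^2=M+\tfrac12L,\qquad D\tilde B-\tilde B^2=M+\tfrac12\tilde L .
\ee
Acting with $D$ on the first relation in (\ref{three}) now yields
\be
\dot Z=(DB-B^2)Z-Z(D\tilde B-\tilde B^2)=[M,Z]+\tfrac12(LZ-Z\tilde L).
\ee
In view of (\ref{LZ}), this is the third equation in (\ref{main}).

For a matrix $Y$ of Grassmann parity $|Y|$, define $\nabla Y=DY-BY+(-1)^{|Y|}YB$. This is an odd derivation of the matrix product, and by (\ref{curv})
\be\label{nab}
\nabla^2Y=\dot Y-[M+\tfrac12L,Y].
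\ee
The first relation in (\ref{three}) says that $\nabla Z=ZR$. From $\dot R=MR$ and $RM=0$ one sees that $Y=ZR$ obeys the same equation $\dot Y=[M,Y]+LY$ as $Z$ does. Therefore
\be
2\nabla^2Z=LZ+ZL,\qquad 2\nabla^3Z=L\,\nabla Z+(\nabla Z)L .
\ee
Apply $\nabla$ to the first equality and subtract the second. The result is $(\nabla L)Z+Z\nabla L=0$, that is, $(z_i+z_j)(\nabla L)_{ij}=0$. Hence $\nabla L=0$, which is the fourth equation in (\ref{main}). The fifth follows from (\ref{nab}).

Eqs. (\ref{main}) solve the initial value problem. Let $\dot U=MU$ and $U(0)=1$. Then $\e U=\e$ and
\be\label{U}
L(t)=UL(0)U^{-1},\qquad Z(t)=Ue^{tL(0)}Z(0)U^{-1},\qquad \psi(t)=U\psi(0).
\ee
Thus the $e^{x_i(t)}$ are the eigenvalues of $e^{tL(0)}Z(0)$. If $P_i(t)$ are the corresponding spectral projectors, then
\be
\psi_i(t)=\e\,P_i(t)\,\psi(0).
\ee
The entries of these matrices are even and hence commute. Eigenvalues and projectors are well defined because the bosonic parts of the eigenvalues are distinct.

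\subsect{3.2 Constants of the motion and their algebraic resolvability}
By (\ref{main}), the quantities $\cI_m$ and $Q_m$ defined by
\be\label{IQ}
\det(1+\zeta L)=1+\sum_{m=1}^n\zeta^m\cI_m,\qquad
Q_m=\sum_{i,j}\left(L^{m-1}\right)_{ij}\lambda_j\theta_j,\qquad m=1,\dots,n,
\ee
are conserved. For the odd ones this reads
$$
\frac{d}{dt}\,\e L^{m-1}\psi=\e[M,L^{m-1}]\psi+\e L^{m-1}M\psi=0 .
$$
The lowest members are $\cI_1=\cH$ and $Q_1=Q$. Each $Q_m$ is proportional to the trace of the odd matrix $L^{m-1}R$, which obeys the Lax equation with the same $M$. Supersymmetry acts on $L$ by the conjugation $DL=[B,L]$. Both points were raised as questions in \cite{G1,G3}.

The term of $Q_m$ linear in the fermions is $\lambda^TG^{m-1}\theta$, where $G_{ij}=2\lambda_i\lambda_jh_{ij}$. The matrix $G$ has two useful representations:
\be\label{G}
G=\lambda\lambda^T+A=Z^{1/2}SZ^{-1/2},\qquad
A_{ij}=\lambda_i\lambda_j\tanh\frac{x_{ij}}2,\qquad S_{ij}=\frac{2\lambda_i\lambda_j\sqrt{z_iz_j}}{z_i+z_j}.
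\ee
Here $A$ is real and antisymmetric. The matrix $S$ is the Gram matrix of the linearly independent functions $\sqrt{2z_i}\,\lambda_ie^{-z_ir}$ on $0<r<\infty$. Hence $G$ is diagonalizable with positive eigenvalues.

It follows that no eigenvector $v$ of $G$ satisfies $\lambda^Tv=0$. Otherwise $Gv=Av$, and $A$ would have a positive eigenvalue.

Now suppose that the rows $\lambda^TG^{m-1}$, $m=1,\dots,n$, were linearly dependent. Their common kernel would be nonzero and, by the Cayley--Hamilton theorem, invariant under $G$. It would then contain an eigenvector of the kind just excluded. Thus {\it $Q_1,\dots,Q_n$ are algebraically resolvable at every point of the phase space}.

For the same reason $G$ has no eigenspace of dimension two or more. The bosonic part of $L$ is conjugate to $G$, and hence to $S$, by a diagonal matrix. So $L$ has $n$ conserved eigenvalues $k_a$, which are smooth functions on the phase space. We order them so that their bosonic parts satisfy $k_1>\dots>k_n>0$.

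\subsect{3.3 Involutivity and action--angle variables}
The brackets among the integrals can be read off at $t\to+\infty$. Only bosonic trajectories are needed for this.

Along (\ref{tr}), both $\sum_iu_i$ and $e^{p_1+\dots+p_n}=\prod_iu_i\prod_{i<j}\tanh^2(x_{ij}/2)$ are conserved. Hence the $u_i$ are bounded, the $u_i$ and $|x_{ij}|$ stay away from zero, and the motion exists for all $t$. For $m<n$,
\be
\frac{d}{dt}(u_1+\dots+u_m)=2\sum_{i\leq m<j}w_{ij}u_iu_j>0 .
\ee
Therefore every $u_i$ has a limit and $\int^\infty w_{m,m+1}\,dt<\infty$. Since the velocities are bounded, the latter forces $x_m-x_{m+1}\to\infty$, i.e. $\rho_m=z_{m+1}/z_m\to0$.

At $\rho=0$ the full matrix (\ref{L}), fermions included, is upper triangular with diagonal entries $u_i$. The limiting velocities are thus the bosonic parts of the eigenvalues, and so they are distinct. The ordering of the particles implies $u_1(\infty)>\dots>u_n(\infty)>0$.

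Call a polynomial $F$ in the fermions {\it regular} if its coefficients are smooth functions of $(\rho,\lambda)$ on the phase space which extend smoothly to the boundary points $\rho=0$, $\lambda_1>\dots>\lambda_n>0$. Denote its boundary value by $F^\infty(\lambda,\theta)$. The brackets $\{\rho_i,\lambda_j\}$ and $\{\lambda_i,\lambda_j\}$ are regular and vanish at $\rho=0$. Consequently, for regular $F$ and $F'$, the brackets $\{F,F'\}$ and $\{x_i,F\}$ are regular, and
\be\label{inf}
\{F,F'\}^\infty=\{F^\infty,F'^\infty\}_\theta,\qquad
\{x_i,F\}^\infty=\tfrac12\lambda_i\,\partial F^\infty/\partial\lambda_i .
\ee
The subscript $\theta$ means that only the bracket of the fermions is used.

The key observation is that {\it a regular integral of motion with $F^\infty=0$ vanishes identically}. Indeed, its term of lowest degree is conserved by (\ref{tr}). The coefficients of this term form an antisymmetric tensor, which is rotated orthogonally along each bosonic trajectory. The norm of the tensor is therefore constant. It tends to zero as $t\to+\infty$, so it is zero.

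The functions $\cI_m$, $k_a$ and $Q_m$ are regular. Since $L^\infty$ is triangular, $k_a^\infty=\lambda_a^2$, and the $\cI_m^\infty$ are the elementary symmetric polynomials in $\lambda_a^2$. These contain no fermions. As the bracket of two integrals is an integral, Eq. (\ref{inf}) gives
\be\label{inv}
\{\cI_m,\cI_l\}=0,\qquad \{\cI_m,Q_l\}=0 .
\ee
Comparing boundary values also shows that for $n=3$ the $\cI_m$ coincide with the even integrals of \cite{G1}.

The argument of Sect. 3.2 remains valid at $\rho=0$, where $G$ is triangular with positive diagonal and $A$ is still antisymmetric. The equations $Q_m=Q_m^\infty(\sqrt k,\eta)$ can therefore be solved uniquely for odd functions $\eta_1,\dots,\eta_n$. These are regular integrals with $\eta_a^\infty=\theta_a$.

To construct the angles, let $\Pi_m$ be the spectral projector of $L$ associated with $k_1,\dots,k_m$. Set $\tau_0=1$ and
\be\label{tau}
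\tau_m={\rm Tr}\,\textstyle{\bigwedge^m}(\Pi_mZ)=\displaystyle\sum_{|J|=m}\det(\Pi_m)_{JJ}\prod_{i\in J}z_i,\qquad
y_m=\ln\frac{\tau_m}{\tau_{m-1}},
\ee
where $\det(\Pi_m)_{JJ}$ are the principal minors. The bosonic part of $\Pi_m$ is diagonally conjugate to an orthogonal projector of rank $m$. Its minors in (\ref{tau}) are nonnegative and sum to one, so the logarithm is well defined.

Eq. (\ref{U}) gives $\tau_m(t)=e^{(k_1+\dots+k_m)t}\tau_m(0)$, that is, $\dot y_a=k_a$. The matrix $\Pi_m$ is regular, and $\Pi_m^\infty$ is triangular with diagonal $(1,\dots,1,0,\dots,0)$. Hence $\tau_m/(z_1\cdots z_m)$ is regular with boundary value $1$, and $y_a-x_a$ is regular with boundary value $0$.

The key observation first gives $\{k_a,k_b\}=\{k_a,\eta_b\}=0$ and $\{\eta_a,\eta_b\}=-\ri\delta_{ab}$. It follows that $\{y_a,k_b\}$ and $\{y_a,\eta_b\}$ are conserved. By (\ref{inf}) they equal $\delta_{ab}k_a$ and $0$. This in turn shows that $\{y_a,y_b\}$ is conserved, and its boundary value is zero. Altogether, the only nonzero brackets are
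\be
\{y_a,\ln k_b\}=\delta_{ab},\qquad \{\eta_a,\eta_b\}=-\ri\delta_{ab},
\ee
while
\be
Q=\sum_a\sqrt{k_a}\,\eta_a,\qquad \cH=\sum_ak_a .
\ee
This is the model (\ref{QH}) with $W=0$. Having canonical brackets, the functions $(y_a,\ln k_a,\eta_a)$ are independent everywhere. In particular, the $\cI_m$ together with $y_a/k_a-y_n/k_n$, $a<n$, form $2n-1$ independent even integrals. Statements (i) and (ii) are thus proven for $W(x)=2/\sinh x$.

\sect{4. Integrability of the other four models}
For any potential and any function $E(x_1,\dots,x_n)$, Eq. (\ref{psi}) implies that $\chi=DE=\sum_i\psi_i\partial_iE$ obeys
\be\label{chi}
\dot\chi=\sum_{i,j}E_{;ij}\,\psi_i\dot x_j,\qquad E_{;ij}=\partial_i\partial_jE+w_{ij}(\partial_iE-\partial_jE).
\ee
The symmetric polynomials which linearize the bosonic models \cite{C,ABHL} turn out to simplify this equation as well.

\subsect{4.1 The case of $W(x)=2/x$}
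Let $E_m$ be the elementary symmetric polynomials in the $x_i$. As a function of any two variables, each has the form $a+b(x_i+x_j)+c\,x_ix_j$. This gives $E_{;ij}=0$. Hence $\dot\chi_m=0$, and acting with $D$ gives $\ddot E_m=0$. The coordinates $x_i(t)$ are thus the roots of a polynomial whose coefficients are linear in $t$. The odd integrals
\be
Q_m=(1+\ri)\chi_m=\sum_i\frac{\partial E_m}{\partial x_i}\,\lambda_i\theta_i
\ee
are resolvable everywhere, because $\det(\partial_iE_m)$ is the Vandermonde determinant.

Differentiating $\{E_m,E_l\}=0$ twice in time gives $\{\dot E_m,\dot E_l\}=0$. The bosonic parts of $(E_m,\dot E_m)$ are coordinates, and that of $\dot E_1=\cH$ is positive. Therefore the $\dot E_m$ and the combinations $E_m\dot E_1-E_1\dot E_m$, $m\geq2$, are $2n-1$ independent even integrals.

\subsect{4.2 The case of $W(x)=2\coth x$}
Now let $E_m$ be the elementary symmetric polynomials in $z_i=e^{2x_i}$, so that $w_{ij}=(z_i+z_j)/(z_i-z_j)$. For $E=a+b(z_i+z_j)+c\,z_iz_j$ and $i\ne j$ one finds
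\be
E_{;ij}=4c\,z_iz_j+2b(z_i+z_j)=\partial_iE+\partial_jE ,
\ee
and likewise $E_{;ii}=2\partial_iE$. Put $X=\sum_ix_i$ and $\Psi=DX=\frac{1-\ri}2Q$, so that $D\Psi=\dot X=\cH$. Eq. (\ref{chi}) and its image under $D$ become
\be\label{lin}
\dot\chi_m=\cH\chi_m+\Psi\dot E_m,\qquad \ddot E_m=2\cH\dot E_m-\cH\Psi\chi_m .
\ee
This is a linear system whose coefficients are conserved. Since $\Psi^2=0$, the time derivative of $\cH\chi_m-\Psi\dot E_m$ is $\cH$ times the same expression. Hence
\be\label{Qc}
Q_{m+1}=e^{-X}\sum_{i,j}\left(\frac{\partial E_m}{\partial x_i}-\frac{\partial E_m}{\partial x_j}\right)\dot x_j\lambda_i\theta_i,\qquad m=1,\dots,n-1,
\ee
are conserved. At the linear level, they and $Q_1=Q$ determine $\chi_1,\dots,\chi_{n-1}$ and $\chi_n=2E_n\Psi$, and therefore all the $\theta_i$. The set is resolvable everywhere.

Eqs. (\ref{lin}) also show that
\be
\beta_m=\frac{\Psi\chi_m}{\cH},\qquad \gamma_m=\frac{\dot E_m-\Psi\chi_m}{2\cH},\qquad \alpha_m=E_m-\beta_m-\gamma_m
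\ee
obey $\dot\beta_m=\cH\beta_m$, $\dot\gamma_m=2\cH\gamma_m$ and $\dot\alpha_m=0$. The general solution is therefore
\be\label{Et}
E_m(t)=\alpha_m+\beta_m(0)e^{\cH t}+\gamma_m(0)e^{2\cH t},
\ee
with the fermions recovered from the $Q_m$.

Substitute (\ref{Et}) into $\{E_m(t),E_l(t)\}=0$. The resulting identity is analytic in $t$ and hence holds for all $t$. Letting $t\to-\infty$ gives $\{\alpha_m,\alpha_l\}=0$. So $\cH,\alpha_1,\dots,\alpha_{n-1}$ are in involution, and $e^{-2X}\gamma_m$, $m<n$, are $n-1$ further integrals. These $2n-1$ functions are independent, because their bosonic parts and $X$ determine all $E_m$ and $\dot E_m$ smoothly.

\subsect{4.3 The trigonometric cases}
The substitution $(x_i,u_i,\psi_i)\to(\ri x_i,\ri u_i,\ri\psi_i)$ turns Eqs. (\ref{D}) for $2/\sinh x$ and $2\coth x$ into those for $2/\sin x$ and $2\cot x$. It multiplies all brackets among these variables by a common constant.

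The integrals (\ref{IQ}), (\ref{Qc}) and $\alpha_m$ are polynomials in $\psi_i$ whose coefficients are rational in $e^{x_i}$ and $u_i$. Their conservation and involutivity are rational identities, so they survive the substitution. The determinants expressing independence and resolvability are nonzero rational functions, so they remain nonzero on a dense open subset of the phase space. This proves (i) for the trigonometric models on that subset. The continued integrals may be complex. Near any point of the subset, a real resolvable set can be chosen among the real and imaginary parts of the odd ones.

\sect{5. Absence of a resolvable set for all other potentials}
If the potential in (\ref{RS}) is not a rescaling of one in (\ref{five}), then exactly one of the following holds:
\begin{itemize}
\item[(a)] $g$ has a simple zero in the complex plane;
\item[(b)] $\wp$ is elliptic and $\mu=\wp(\omega)$ for a half--period $\omega$.
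\end{itemize}
Indeed, $1/x^2-\mu$ has simple zeros unless $\mu=0$, and $c^2/\sinh^2cx-\mu$ has simple zeros unless $\mu=0$ or $\mu=-c^2$.

Locally, the initial values of the fermions always provide resolvable integrals, so a negative result has to refer to a class of functions. Let $\mathbb K$ be the algebraic closure of the field of rational functions of $u_i$ and $\wp(x_i)$. In the degenerate cases, $\wp(x_i)$ can be replaced by $x_i$ or $e^{cx_i}$. By the addition theorem, $\mathbb K$ contains all algebraic functions of $\lambda_i$ and $g(x_{ij})$. We say that an odd integral has {\it algebraic coefficients} if the coefficients of its linear term lie in $\mathbb K$. Nothing is required of its higher terms.

Let $V$ be the set of $a\in\mathbb K^n$ for which $\sum_ia_i\psi_i$ is conserved by (\ref{tr}). It is a vector space over the field $\mathbb K_0\subset\mathbb K$ of bosonic first integrals, which is algebraically closed. We show that, for $n\geq3$,
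\be\label{dim}
\dim V=1\ \ \mbox{in case (a)},\qquad \dim V\leq2\ \ \mbox{in case (b)}.
\ee
A resolvable set requires $\dim V\geq n$, so (\ref{dim}) implies (iii).

Since (\ref{tr}) rotates $\theta$ orthogonally, the form $(a,a')=\sum_iu_ia_ia'_i$ on $V$ takes values in $\mathbb K_0$. The supercharge corresponds to $\e=(1,\dots,1)$, and $(\e,\e)\ne0$. It remains to study the orthogonal complement $V'$ of $\e$ in $V$. The idea is to let the first particle move past $n-1$ slow ones.

\subsect{5.1 A condition on periods}
In the rest of Sect. 5 the indices $j,l$ run over $2,\dots,n$. Put $f=\sqrt g$, and write $f_j$, $f'_j$, $g_j$, $g'_j$ for the values of these functions at $x_{1j}$. Note that $w_{1j}=-f_j'/f_j$. Introduce
\be
v_j=\frac{u_j}{g_j},\qquad r_i=\frac{\psi_i}{u_i},\qquad Y_j=f_j(r_j-r_1).
\ee
The bosonic part of (\ref{tr}) becomes
\be\label{slow}
\dot x_1=u_1,\quad \dot x_j=v_jg_j,\quad \dot u_1=-u_1\sum_jv_jg_j',\quad
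\dot v_j=v_j\Big(v_jg_j'+2\sum_lw_{jl}v_lg_l\Big).
\ee
The fermionic part gives $\dot r_i=\sum_{m=1}^nw_{im}u_m(r_m-r_i)$. Using $\dot f_j=-w_{1j}(u_1-u_j)f_j$, one finds that the terms with $w_{1j}$ cancel in $\dot Y_j$, leaving
\be\label{Y}
\dot Y_j=\sum_{l\ne j}v_l\left(K_{jl}Y_l-w_{jl}g_lY_j\right),\qquad K_{jl}=w_{jl}f_jf_l+f_jf_l' .
\ee

Let $a\in V'$ be nonzero. Since $\sum_iu_ia_i=0$, one has $\sum_ia_i\psi_i=\sum_jb_jY_j$, where the $b_j=a_ju_j/f_j$ are not all zero. Conservation means that
\be\label{b}
\dot b_l+v_l\sum_{j\ne l}b_jK_{jl}-b_l\sum_jw_{lj}v_jg_j=0 .
\ee
Replace $v_j$ by $\epsilon v_j$. By the Newton--Puiseux theorem, the algebraic vector $b$ expands in fractional powers of $\epsilon$ with coefficients in $\mathbb K$. Let $\epsilon^\nu b^{(0)}$, $b^{(0)}\neq0$, be the leading term, and let $b^{(1)}$ be the coefficient of $\epsilon^{\nu+1}$.

According to (\ref{slow}), the time derivative takes the form $u_1\partial_{x_1}+\epsilon\,\partial'$. The vector field $\partial'$ is a linear combination of the $g_j$ and $g'_j$ whose coefficients do not involve $x_1$. At order $\epsilon^\nu$, Eq. (\ref{b}) says that $b^{(0)}$ is independent of $x_1$. At order $\epsilon^{\nu+1}$ it gives
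\be\label{per}
-u_1\partial_{x_1}b^{(1)}_l=v_l\sum_{j\ne l}b^{(0)}_jK_{jl}+\sum_j\left(C_{lj}g_j+\tilde C_{lj}g'_j\right),
\ee
with $C_{lj}$ and $\tilde C_{lj}$ independent of $x_1$.

Fix generic complex values of all variables except $x_1$. Consider a path in the $x_1$--plane which avoids singular points and is closed, or closed modulo a period of $\wp$. Suppose that the right hand side of (\ref{per}) returns to its initial branch along this path. Being algebraic in $\wp(x_1)$, the function $b_l^{(1)}$ returns to its initial branch after finitely many repetitions of the path. Therefore {\it the integral of the right hand side of (\ref{per}) along the path vanishes}.

\subsect{5.2 The case of a simple zero}
Let $g(x_*)=0$ and $g'(x_*)=\kappa\ne0$. Fix $j$ and choose $l\neq j$, which is possible because $n\geq3$. Take $\delta=x_{jl}$ small, and put $\xi=x_1-x_l-x_*$. Choose the remaining coordinates so that every $g_m$ with $m\ne j,l$ is finite and nonzero on the disc $|\xi|\leq2|\delta|$. The path is the boundary of this disc, traversed twice.

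The terms with $C$ and $\tilde C$ in (\ref{per}) are holomorphic in the disc and do not contribute. After one turn, $f_j$ and $f_l$ change sign, while the other $f_m$ do not. Hence $K_{ml}$ changes sign for $m\ne j,l$, and it integrates to zero over two turns. Only $K_{jl}$ remains.

On the circle one has $w_{jl}=1/\delta+O(\delta)$, $f_l'/f_l=1/(2\xi)+O(1)$ and $f_jf_l=\pm\kappa\sqrt{\xi(\xi-\delta)}\,(1+O(\delta))$. Using the expansion $\sqrt{\xi(\xi-\delta)}=\xi-\delta/2-\delta^2/(8\xi)-\dots$, the integral over one turn is
\be
\oint K_{jl}\,dx_1=\pm\kappa\oint\sqrt{\xi(\xi-\delta)}\Big(\frac1\delta+\frac1{2\xi}\Big)d\xi+O(\delta^2)
=\mp\frac{3\pi\ri}{4}\kappa\,\delta+O(\delta^2).
\ee
This is nonzero for small $\delta\neq0$. So the algebraic function $b_j^{(0)}$ vanishes on an open set, and hence identically. As $j$ was arbitrary, this contradicts $b^{(0)}\ne0$. Thus $V'=0$ in case (a).

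\subsect{5.3 The elliptic case with a double zero}
In case (b), $f$ is an odd meromorphic function, reproduced up to a sign under the periods of $\wp$. Modulo periods, it has one simple pole, $f\sim1/x$, and one simple zero, at $\omega$. The product $f(x)f(x+\omega)$ is elliptic and has no poles, so it equals $f'(\omega)$.

The function $K_{jl}$ is elliptic in $x_1$. Its residue at $x_1=x_j$ is $w_{jl}f(x_{jl})+f'(x_{jl})=0$. Its only pole is therefore the double pole at $x_1=x_l$, with leading coefficient $f(x_{jl})$. Evaluating at $x_1=x_l+\omega$ fixes the additive constant:
\be
K_{jl}=f(x_{jl})\,g_l-\frac{f'(\omega)^2}{f(x_{jl})}.
\ee
Integrate (\ref{per}) along the two basic periods. The integrals of $g_j'$ vanish, and those of $g_j$ do not depend on $j$. By the Legendre relation, the period vectors of $dx$ and $g\,dx$ are linearly independent. The constant term must therefore vanish by itself:
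\be\label{ker}
\sum_{j\ne l}\frac{b_j^{(0)}}{f(x_{jl})}=0,\qquad l=2,\dots,n .
\ee

The matrix of this system is antisymmetric and of size $n-1$. Its leading principal Pfaffians of even order are not identically zero. Indeed, when $x_{23},x_{45},\dots$ approach $\omega$ and the other differences stay generic, the term $1/(f(x_{23})f(x_{45})\cdots)$ dominates. For odd $n$, Eq. (\ref{ker}) thus forces $b^{(0)}=0$, so that $V'=0$. For even $n$, it forces $b^{(0)}$ to be a nonzero multiple of a fixed vector $q$ which depends on $x_2,\dots,x_n$ only.

Suppose that $\dim V'\geq2$. Since $\mathbb K_0$ is algebraically closed, $V'$ then contains a nonzero vector $a$ with
\be
0=(a,a)=\sum_j\frac{b_j^2}{v_j}+\frac1{u_1}\Big(\sum_jb_jf_j\Big)^2 .
\ee
At order $\epsilon^{2\nu-1}$ this gives $\sum_jq_j^2/v_j=0$. That is impossible, because $q\neq0$ does not depend on the $v_j$. Hence $\dim V'\leq1$, which completes the proof of (\ref{dim}).

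\sect{6. Integrable isospin extensions of the $n$--body models}
It was observed in \cite{G0,G1} that setting $\theta_i=\vartheta\varphi_i$, with $\vartheta$ an odd constant, produces an ordinary dynamical system. It consists of (\ref{RS}) and
\be\label{iso}
\dot\varphi_i=\frac12\sum_{j\ne i}W(x_{ij})\sqrt{\dot x_i\dot x_j}\,\varphi_j ,
\ee
which is the truncated flow (\ref{tr}) with commuting variables in place of the fermions.

The linear terms of the $Q_m$ thus provide $n$ integrals $J_m=\sum_ja_{mj}\varphi_j$, with $\det a\ne0$, for each of the potentials (\ref{five}). For $W(x)=2/\sinh x$ they are
\be
J_m=\lambda^TG^{m-1}\varphi,\qquad \lambda_i=\sqrt{\dot x_i},\qquad m=1,\dots,n,
\ee
with $G$ given in (\ref{G}). In the rational and the two hyperbolic cases, the system has $3n-1$ independent integrals on a space of dimension $3n$, the largest possible number. For all potentials other than (\ref{five}) and $n\geq3$, Eq. (\ref{dim}) shows that no such set $J_m$ with coefficients in $\mathbb K$ exists.

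The conserved length of the isospin is $\varphi^T\varphi=J^T(aa^T)^{-1}J$. For $W(x)=2/\sinh x$, the matrix $aa^T$ is the bosonic part of $\ri\{Q_m,Q_l\}$, which by Sect. 3.3 depends on the $k_a$ only. In particular, the seven three--body integrals listed in \cite{G1} are subject to one relation.

\sect{7. Conclusion}
We have determined when the $\mathcal{N}=1$ extension (\ref{QH}) of the Ruijsenaars--Schneider system has a resolvable set of odd integrals with algebraic coefficients. For every $n\geq3$, this happens precisely for the five potentials (\ref{five}). This solves the $n$--body problem posed in \cite{G1}, as well as the cases $2\coth x$ and $2\cot x$ left open in \cite{G3}. It also shows that, for generic coupling, the supersymmetrization of an integrable model need not be integrable in this sense.

The negative result concerns the supercharge (\ref{QH}) and algebraic coefficients. It does not exclude transcendental integrals. Nor does it rule out that a supercharge with higher fermionic terms restores algebraic resolvability for generic coupling.

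The elliptic model with the coupling at a half--period deserves a separate study. It degenerates to the model of Sect. 3, and it may admit a Lax pair with a spectral parameter.

It would also be interesting to quantize the integrals (\ref{IQ}), and to apply the present methods to the $\mathcal{N}=2$ models of \cite{KL,KKL} and to the Ruijsenaars--Toda system considered in \cite{G3}.

\sect{Appendix. Components of the Lax matrix}
Here we derive (\ref{L}) from (\ref{LM}). One has $Dh_{ij}=h_{ij}h_{ji}(\psi_i-\psi_j)$, $B_{jj}=s_j+\frac12\psi_j$, and $B_{lj}=\psi_lc_{lj}$ for $l\ne j$. Together with (\ref{D}), this gives
$$
\tfrac12L_{ij}=u_ih_{ij}+h_{ij}h_{ji}\psi_i\psi_j-h_{ij}\psi_i\left(s_i+s_j+\tfrac12\psi_j\right)-\sum_{l\ne j}h_{il}c_{lj}\psi_i\psi_l .
$$
For $l\ne i,j$, the coefficient of $-\psi_i\psi_l$ is $h_{ij}(w_{il}+w_{jl})+h_{il}c_{lj}$. It equals $c_{il}h_{lj}$, because
$$
h_{ij}(w_{il}+w_{jl})=\frac{2z_iz_l(z_iz_j-z_l^2)}{(z_i^2-z_l^2)(z_j^2-z_l^2)}=c_{il}h_{lj}-h_{il}c_{lj}.
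$$
For $l=j\ne i$, the coefficient is
$$
h_{ij}\left(w_{ij}+\tfrac12-h_{ji}\right)=h_{ij}\left(c_{ij}-\tfrac12\right)=\tfrac12c_{ij}=c_{ij}h_{jj}.
$$
Therefore
$$
L_{ij}=2u_ih_{ij}-2\sum_{l\ne i}c_{il}h_{lj}\psi_i\psi_l .
$$
Eq. (\ref{L}) follows on substituting $2h_{ij}=1+\tanh\frac{x_{ij}}2$, $2c_{il}=1+\coth\frac{x_{il}}2$ and $\psi_i\psi_l=-\frac{\ri}{2}\lambda_i\lambda_l\theta_i\theta_l$.

\end{document}
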